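\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Besov regularity of semilinear wave equations on polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

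\begin{abstract}
We study linear and semilinear wave equations on arbitrary polyhedral domains in
$\R^d$, with large piecewise smooth data and without compatibility conditions. The
singularities of the solution then travel on fronts that are reflected, are
diffracted, and interact. We introduce a scale of approximation spaces, built from
semialgebraic functions, in which the equation has a shift theorem of every order.
On Lipschitz polyhedra it follows that finite energy solutions, whose Sobolev order is
limited by $\frac32$, belong to $B^\alpha_{\tau,\tau}$,
$\frac1\tau=\frac\alpha d+\frac12$, for all $\alpha<\frac32\cdot\frac d{d-1}$ and at
all times. This bound is sharp on every such domain. Piecewise polynomials on curved
cells even converge faster than any algebraic order. In contrast, we construct a $C^1$
domain on which the Besov order does not exceed the Sobolev order.

{\em Math Subject Classifications. Primary:} 35B65, 35L71, 46E35.
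{\em Secondary:} 35L20, 41A46, 14P10, 65M50.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the regularity of solutions to
\begin{equation}\label{wave}
\left\{\begin{array}{rl}
\partial_t^2u-\Delta u=F(t,x,u)+f&\text{in }\Omega_T=(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u_0,\quad\partial_tu(0)=u_1&\text{in }\Omega,
\end{array}\right\}
\end{equation}
where $\Omega\subset\R^d$, $d\ge2$, is a polyhedral domain, $F$ is smooth, and the data
$u_0,u_1,f$ are piecewise smooth. We measure regularity in the adaptivity scale
\begin{equation}\label{scale}
B^\alpha_{\tau,\tau}(\Omega),\qquad\frac1\tau=\frac\alpha d+\frac12 .
\end{equation}
Smoothness in this scale governs best $N$-term wavelet approximation in $L_2$, while
uniform refinement is governed by Sobolev smoothness \cite{DeV}. Hence local refinement
can improve the order of convergence only if the first exceeds the second.

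For elliptic problems on Lipschitz domains, Dahlke and DeVore \cite{DD} showed that the
Besov order exceeds the Sobolev order by the factor $\frac d{d-1}$. More is true on
polyhedra \cite{Han}, also for parabolic problems \cite{DS18,DS21}. Much less is known
for hyperbolic equations. DeVore and Lucier \cite{DL} proved that convex scalar
conservation laws in one dimension preserve an adaptivity scale of every order. Dahlke
and Schneider \cite{DS18}, using weighted estimates from \cite{LT}, considered linear
wave equations on domains with one edge. They obtained $\alpha<\frac d{d-1}$, provided
that the angle at the edge is small, the initial data vanish, and $f$ vanishes at $t=0$.
They left open nonlinear hyperbolic problems, as well as Besov regularity in the
space-time cylinder.

Compatibility conditions of this kind keep the singularities at the edges and vertices,
where Kondratiev spaces and graded meshes can capture them, cf.\ \cite{BMPS}. They
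already fail for $u_0=0$, $u_1=1$. Without them, fronts leave the boundary, are
reflected at the faces and diffracted at the edges and vertices, and produce new fronts
through the nonlinearity. The recent error analysis \cite{CDHL} for rough semilinear
waves on polyhedra relies on Sobolev regularity alone. One cannot simply propagate the
scale \eqref{scale}, because the wave group loses $(d-1)(\frac1\tau-\frac12)$ derivatives
in it \cite{IRS}. Microlocal analysis describes the singularities of linear waves at
corners \cite{Vas,MVW}, and those of semilinear waves in free space or near a smooth
obstacle \cite{MR,Leb,MSZ}. To our knowledge, it does not provide estimates up to the
fronts that survive repeated diffraction and interaction.

We obtain such estimates without locating the fronts, by controlling only their
algebraic complexity. In Section~\ref{S2} we introduce spaces $\A^s$. Roughly, a
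function belongs to $\A^s$ if it can be approximated with error $N^{-s}$ by piecewise
polynomials of degree $N$ on $N^\eps$ semialgebraic cells. These spaces contain all
piecewise $H^s$ functions and are stable under composition with $F$.

In Section~\ref{S3} we prove our central result, Theorem~\ref{nonlinear}. On every
polyhedral domain, in every dimension, and for all $s\ge1$, bounded solutions of
\eqref{wave} obey the shift theorem
\[
u_0\in\A^s,\quad u_1,f\in\A^{s-1}\qquad\Longrightarrow\qquad
u(t)\in\A^s\quad\text{for all }t\in[0,T],
\]
provided that $u_0$ has some positive Sobolev order. There is no condition on the
angles, on $T$, or on the size of the data. Thus the scale $\A^s$ plays the role for
\eqref{wave} that the adaptivity scale plays in the theorem of DeVore and Lucier. The
main step is Theorem~\ref{propagator}: up to an error $2^{-n}$, the wave kernel of a
polyhedron is an integral of a semialgebraic function whose complexity is polynomial
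in $n$.

In Section~\ref{S4} we embed $\A^s\cap H^\sigma$ into Besov spaces and deduce the Besov
regularity of $u$, both in space and in space-time, see Theorem~\ref{besov}. For
piecewise smooth data the bounds are sharp. For instance, every solution of the
defocusing cubic wave equation on a Lipschitz polyhedron in $\R^3$, with piecewise
smooth data of finite energy, lies in \eqref{scale} for all $\alpha<\frac94$ and all
times. In Section~\ref{S5} we show that the gain may disappear completely on a $C^1$
domain, so the theorem of Dahlke and DeVore has no hyperbolic counterpart on Lipschitz
domains. Section~\ref{S6} lists the resulting approximation rates.

Several ideas are borrowed. We use the calculus of Cheeger and Taylor \cite{CT} on
cones, and we pass from cones to polyhedra by finite propagation speed, as \cite{BFM}
does for polygons. The cell decomposition in the appendix is an elementary variant of
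the parametrizations of Yomdin and Gromov, for which polynomial bounds are due to
Binyamini and Novikov, see \cite{Yom,BN}. Lebeau \cite{Leb} combined subanalytic geometry
with finitely many nonlinear interactions for each order of regularity, and our
bootstrap is close to this in spirit. The wavelet counting follows \cite{DD,Han,DS18}.
Unlike \cite{DS18}, we need flat faces and a principal part with constant coefficients.

\section{Function spaces}\label{S2}

\subsection{Preliminaries}

We write $I=(0,1)$ and $\|\cdot\|_q$ for the $L_q$-norm. The letter $c$ denotes
constants that may change from line to line. We write $\poly(n)$ for a bound $cn^c$,
where $c$ may depend on the domain, on $T$, and on the number of variables.

A {\em polyhedral set} in $\R^d$ is an open set that is a Boolean combination of
finitely many half-spaces. If all bounding hyperplanes pass through $0$, it is a
{\em polyhedral cone}. A polyhedral set in the sphere $S^d$ is the intersection of $S^d$
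with a polyhedral cone in $\R^{d+1}$. A {\em polyhedral domain} is a bounded polyhedral
set in $\R^d$. It need not be convex or Lipschitz.

A subset of $\R^D$ has {\em complexity} at most $n$ if it is a Boolean combination of at
most $n$ sets $\{P>0\}$, with real polynomials $P$ of degree at most $n$. The complexity
of a function is that of its graph. By $\cS_n$ we denote the class of real or complex
functions $g$ of complexity at most $n$ with $|g|\le2^n$. They need not be continuous.
The number of variables will always be independent of $n$, so the following facts apply.
\begin{itemize}
\item[(S1)] A set that is defined from $\poly(n)$ sets of complexity $\poly(n)$ by
Boolean operations and a fixed number of quantifiers has complexity $\poly(n)$.
\item[(S2)] If $Z\subset\R^{D-1}\times\R$ has complexity at most $n$ and finite fibres
over $\R^{D-1}$, then each fibre has at most $\poly(n)$ points, and the $i$-th point is
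a function of complexity $\poly(n)$.
\item[(S3)] If $Z\subset[0,1]^D$ has complexity at most $n$ and empty interior, then its
$\rho$-neighbourhood has measure at most $\poly(n)\rho$ for $0<\rho\le1$.
\end{itemize}
The first two are the standard bounds for cylindrical decomposition
\cite[Ch.~11]{BPR}. The third follows from \cite{Won}, since $Z$ lies in a hypersurface
of degree at most $n^2$. We use (S1) without further mention.

\subsection{Sobolev and Besov spaces}

The spaces $H^\sigma(X)$ and $B^\alpha_{\tau,q}(X)$ on an open set $X\subset\R^D$ are
defined by restriction from $\R^D$, where Besov spaces are defined by differences
$\Delta^r_h$ of order $r>\alpha$. Let $\Psi_j$ be the set of orthonormal tensor product
Daubechies wavelets of level $j$, with the scaling functions included in $\Psi_0$. For
$j\ge1$, each $\psi\in\Psi_j$ has $r$ vanishing moments in at least one coordinate. Put
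$\kappa=\frac1\tau-\frac12$. If $\kappa\ge0$, $\alpha>0$, $\alpha\ge D\kappa$, and $r$
is large, then
\begin{equation}\label{wavelet}
\|u|B^\alpha_{\tau,\tau}(\R^D)\|^\tau\sim
\sum_{j\ge0}2^{j(\alpha-D\kappa)\tau}\sum_{\psi\in\Psi_j}|\langle u,\psi\rangle|^\tau,
\end{equation}
see \cite{DeV,Tri}. For $\tau=2$ this describes $H^\alpha$.

Let $A=(-\Delta)^{1/2}$, with Dirichlet conditions on $\Omega$. If $\Omega$ is bounded
and Lipschitz, then, identifying functions with their extensions by zero,
\begin{equation}\label{JK}
D(A^\sigma)=\{u\in H^\sigma(\R^d):u=0\text{ outside }\Omega\},\qquad0\le\sigma<\tfrac32 ,
\end{equation}
and $D(A^\sigma)=H^\sigma(\Omega)$ for $\sigma<\frac12$. This follows by interpolation
for $\sigma\le1$, and from \cite[Thm.~0.5]{JK} for $\sigma>1$.

\subsection{The spaces $\A^s$}

Let $X\subset\R^D$ be a bounded semialgebraic set. After an affine change of variables
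we assume $X\subset I^D$, and we extend all functions by zero.

\begin{definition}\label{defA}
The class $\cP(N,n)$ consists of the functions $p(g_1,\dots,g_k)$, $k\le n$, where the
$g_i:I^D\to[0,1]$ have complexity at most $n$, and $p$ is a real polynomial of degree
at most $N$ with $|p|\le2^n$ on $[0,1]^k$.

Let $s\ge0$. A function $u\in L_2(X)$ belongs to $\A^s(X)$ if for every $\eps>0$ and
all $N\ge N_0(\eps)$ there is a function $v$ with
\begin{equation}\label{approx}
v\in\cP(Nn,n),\qquad\|u-v\|_2\le nN^{-s},\qquad\text{where }n=N^\eps .
\end{equation}
A subset of $\A^s(X)$ is called bounded if $N_0(\eps)$ can be chosen uniformly on it.
\end{definition}

Since $\eps$ is arbitrary, it suffices to prove \eqref{approx} with $n^c$ in place of
$n$, as long as $c$ does not depend on $\eps$. Note that $2^n$ eventually exceeds every
power of $N$. Sums and products of two elements of $\cP(N,n)$ belong to $\cP(2N,2n)$.
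So the $\A^s(X)$ are linear spaces. They decrease with $s$, and $\A^0(X)=L_2(X)$.

There is a more concrete description. We define {\em cells} by induction on $D$, the
point $I^0$ being a cell. A cell in $I^D$ is a set
\[
C=\{(x',a(x')+\ell(x')\xi_D):\ x'\in C',\ \xi_D\in I\}\subset I^D ,
\]
where the {\em base} $C'$ is a cell in $I^{D-1}$, and $a,\ell$ are semialgebraic
functions on $C'$ with $0<\sup\ell\le2\inf\ell$. The coordinates $\xi_1,\dots,\xi_D$
give a bijection $\phi_C:I^D\to C$. By Fubini's theorem,
\begin{equation}\label{jac}
\int_Cv\ud x=\int_{I^D}(v\circ\phi_C)\,J_C\ud\xi,\qquad\sup J_C\le2^D\inf J_C ,
\end{equation}
where $J_C$ is the product of the $D$ {\em lengths} $\ell$ that occur in the construction
of $C$. A {\em mesh of complexity $n$} is a family of at most $n$ disjoint cells, with
$a,\ell$ of complexity at most $n$, whose distinct bases again form such a mesh. It need
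not cover $I^D$.

A {\em piecewise polynomial of type $(N,n)$} is a function $v$ that vanishes outside
such a mesh and for which each $p_C=v\circ\phi_C$ is a polynomial of degree at most
$N$. If $|v|\le2^n$, then $v=\sum_C\one_C\,p_C(\phi_C^{-1})\in\cP(N+1,\poly(n))$. The
next result, proved in Appendix~\ref{App}, is a converse. It also shows that
integration costs little.

\begin{proposition}\label{normal}
Let $D'\ge0$, $N\le2^n$, and $v\in\cP(N,n)$ on $I^D\times I^{D'}$. Then the function
$\int_{I^{D'}}v(\cdot,y)\ud y$ lies within $2^{-n}$, in $L_2(I^D)$, of a piecewise
polynomial of type $(N\poly(n),\poly(n))$ that is bounded by $2^{\poly(n)}$.
\end{proposition}

We call a function {\em piecewise $H^s$} if it is a finite sum of terms
$\varphi\one_E$ with $\varphi\in H^s(\R^D)$. Here $E$ is the intersection of a
semialgebraic subset of $X$ with finitely many sets $\{h>0\}$, where $h$ is smooth and
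$\nabla h\ne0$ on $\{h=0\}$. {\em Piecewise smooth} means piecewise $H^s$ for all $s$.

\begin{lemma}\label{data}
If $s>0$ and $u$ is piecewise $H^s$, then $u\in\A^s(X)$.
\end{lemma}

\begin{proof}
By Jackson's theorem, $\varphi$ is within $O(N^{-s})$ in $L_2(I^D)$ of a polynomial of
degree $N$. This polynomial is $O(N^c)$ by Nikolskii's inequality. Next, replace each
$h$ by a best uniform approximation of degree $n$. This changes $E$ by a set of measure
$O(n^{-k})$, for every $k$. Since $\varphi\in L_q$ for some $q>2$, the resulting error
is $O(N^{-s})$.
\end{proof}

\begin{proposition}[Composition]\label{composition}
Let $F$ be smooth on $\R^D\times\R$, and suppose that for some $\mu\geq0$
\begin{equation}\label{growth}
|D^\beta F(x,w)|\le c_\beta(1+|w|)^\mu\qquad\text{for all }\beta,\ x\in I^D,\ w\in\R .
\end{equation}
If $u\in\A^s(X)$ and $u\in L_q(X)$ for all $q<\infty$, then $F(\cdot,u)\in\A^s(X)$.
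\end{proposition}

\begin{proof}
We may assume $X=I^D$, since we can multiply by $\one_X$ at the end. Let $n=N^\eps$ and
$\bar u=\max(-n,\min(u,n))$. As $u$ lies in every $L_q$,
\[
\|u-\bar u\|_2+\|F(\cdot,u)-F(\cdot,\bar u)\|_2\lesssim N^{-s}.
\]
Proposition~\ref{normal} gives a piecewise polynomial $v$ of type $(N',n^c)$, with
$N'\le Nn^c$ and $\|\bar u-v\|_2\lesssim nN^{-s}$.

We first make $v$ bounded. There are linear operators $V_{N'}$ on $L_2(I^D)$ that map
into polynomials of degree $O(N')$, reproduce polynomials of degree $N'$, and are
uniformly bounded on both $L_2$ and $L_\infty$. Indeed, one can take tensor products of
de la Vall\'ee Poussin means of Legendre series; apply \cite[Sect.~2.6]{DX} to zonal
functions on $S^2$. Define $\tilde v$ by
$\tilde v\circ\phi_C=V_{N'}(\bar u\circ\phi_C)$ on the cells of $v$, and by
$\tilde v=0$ elsewhere. By \eqref{jac},
\[
|\tilde v|\le c_0n,\qquad\|\bar u-\tilde v\|_2\lesssim\|\bar u-v\|_2 .
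\]
After rescaling $w$, Jackson's theorem gives a polynomial $P$ of degree $n^2$ with
$|F-P|\le c_kn^{\mu-k}$ on $I^D\times[-c_0n,c_0n]$. For a large fixed $k$ we obtain
\[
\|F(\cdot,u)-P(\cdot,\tilde v)\|_2\lesssim N^{-s}+n^\mu\|\bar u-\tilde v\|_2
\lesssim n^{\mu+1}N^{-s}.
\]
Finally, $P(x,\tilde v(x))$ is a polynomial in $x$, the functions $\one_C$, and the
components of the maps $\phi_C^{-1}$. It belongs to $\cP(Nn^c,n^c)$.
\end{proof}

\section{Regularity results in the spaces $\A^s$}\label{S3}

\subsection{The fundamental problem}

Put $S(t)=A^{-1}\sin(tA)$. We call $u$ a {\em generalized solution} of \eqref{wave} if
$F(\cdot,u)\in L_2(\Omega_T)$ and
\begin{equation}\label{duhamel}
u(t)=\cos(tA)u_0+S(t)u_1+\int_0^tS(t-t')\bigl(F(\cdot,u)+f\bigr)(t')\ud t' .
\end{equation}

\begin{assumption}\label{ass}
The function $F$ is smooth, and $u$ is a generalized solution of \eqref{wave}. Either
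$u$ is bounded, or $u\in L_q(\Omega_T)$ for all $q<\infty$ and $F$ satisfies
\eqref{growth} with $(t,x)$ in place of $x$.
\end{assumption}

The first case reduces to the second if we modify $F$ outside the range of $u$.
Example~\ref{cubic} gives equations for which the assumption holds for every $T$.

\subsection{The wave propagator}

We argue by induction on the dimension, which forces us to include spherical
polyhedra. For a polyhedral set $M$, with Dirichlet Laplacian $\Delta_M$, put
\[
A_M=(-\Delta_M)^{1/2}\ \text{ if }M\subset\R^d,\qquad
A_M=\bigl(-\Delta_M+\tfrac{(d-1)^2}4\bigr)^{1/2}\ \text{ if }M\subset S^d,
\]
and $S_M(t)=A_M^{-1}\sin(tA_M)$. Errors in this subsection refer to the operator norm
on $L_2$.

\begin{definition}
Let $M$ be a bounded semialgebraic open subset of $\R^d$ or $S^d$. Let $T_n(p)$ be
operators on $L_2(M)$ that depend on a parameter $p$ in a set $P_n$ of complexity
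$\poly(n)$. We call $(T_n)$ {\em tame} if for every $b\ge1$ there are an integer $m$ and
functions $G_n\in\cS_{\poly(n)}$ on $P_n\times M\times M\times I^m$ such that, for all
$p\in P_n$, the operator with kernel
\[
\int_{I^m}G_n(p,x,y,z)\ud z
\]
differs from $T_n(p)$ by at most $2^{-n^b}$. The bound $\poly(n)$ may depend on $b$.
\end{definition}

Tame operators have norm at most $2^{\poly(n)}$. The following operations preserve
tameness:
\begin{itemize}
\item sums and products of two families;
\item multiplication by functions in $\cS_{\poly(n)}$, and substitution of such
functions for the parameters;
\item integration of a parameter over an interval of length at most $2^{\poly(n)}$, and
hence summation over a parameter with $\poly(n)$ values.
\end{itemize}
Indeed, every new integral is absorbed into $I^m$; on the sphere one uses two
stereographic charts. Factors of size $2^{\poly(n)}$ are compensated by increasing $b$.
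Moreover, if the $T_n$ are restrictions of one family to increasing sets $P_n$, it
suffices to approximate $T_n$ within $O(2^{-n})$ by a tame family. One then replaces $n$
by $n^b+c$.

We need the Legendre function of the second kind. For $\nu\ge0$ and
$w\in\mathbb C\setminus(-\infty,1]$, Euler's hypergeometric integral gives
\begin{equation}\label{legendre}
Q_{\nu-\frac12}(w)=\int_0^1
\frac{(\rho q)^{\nu+\frac12}\ud\rho}{\rho\sqrt{(1-\rho)(1-\rho q^2)}},
\qquad q+\frac1q=2w,\quad|q|<1 .
\end{equation}
Here $q\notin(-\infty,0]$, and all branches are principal.

\begin{lemma}\label{link}
Let $Y\subset S^k$ be polyhedral, $k\geq1$, and $\nu=A_Y$. If $S_Y(t)$, $|t|\le7$, is
tame, then $Q_{\nu-\frac12}(w)$ is tame on the parameter sets
\[
\{w\in\mathbb C\setminus(-\infty,1]:\ |w|\le2^n,\ \dist(w,[-1,1])\ge2^{-n}\}.
\]
\end{lemma}

\begin{proof}
\underline{\em Step 1: low frequencies.} Let $\varphi_j$ be real orthonormal
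eigenfunctions of $\nu$, with eigenvalues $\nu_j$, and put
$E_j=\varphi_j\otimes\varphi_j$ and $\Lambda=6n$. We claim that there are only
$\poly(n)$ indices with $\nu_j\le\Lambda$, and that these $E_j$ are within
$O(2^{-n^2})$ of a tame family with parameter $j$.

With $g(t)=\frac\Lambda{2\sqrt\pi}e^{-\Lambda^2t^2/4}$ we have
\[
H:=e^{-\nu^2/\Lambda^2}=-\int_\R g'(t)S_Y(t)\ud t .
\]
Restrict the integral to $|t|\le1$, and replace $g'$ by a Taylor polynomial of degree
$\poly(n)$. This shows that $H$ is within $O(2^{-n^2})$ of a tame family.

Let $\Pi$ be the spectral projection of $\nu$ onto $[0,\Lambda^2]$. Let $P$ be the
orthogonal projection of $L_2(S^k)$ onto the polynomials of degree at most $2\Lambda^2$.
If $\varphi\in\operatorname{ran}\Pi$ is extended by zero, then
$\|\nabla\varphi\|_2\le\Lambda^2\|\varphi\|_2$, and therefore
$\|\varphi-P\varphi\|_2\le\frac12\|\varphi\|_2$. So $\Pi P$ is invertible on
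$\operatorname{ran}\Pi$, with inverse of norm at most $2$. Hence
$\dim\operatorname{ran}\Pi\le\poly(n)$, and $\varphi_j=\Pi\psi_j$ for a polynomial
$\psi_j$ of degree at most $2\Lambda^2$ with $\|\psi_j|L_2(S^k)\|\le2$. In particular,
$|\psi_j|\le\poly(n)$. Since $\|H(1-\Pi)\|\le e^{-\Lambda^2}$, we get
\[
E_j=e^{2\nu_j^2/\Lambda^2}H(\psi_j\otimes\psi_j)H+O(e^{-\Lambda^2})
\qquad\text{for }\nu_j\le\Lambda .
\]
This proves the claim.

\underline{\em Step 2:} We show that $e^{-\eta\nu}$ is tame for
$2^{-n}\le\re\eta\le n$, $|\im\eta|\le4$. For $\lambda\ge0$,
\[
e^{-\eta\lambda}=\int_\R p_\eta(t)\cos(t\lambda)\ud t,\qquad
p_\eta(t)=\frac1{2\pi}\Bigl(\frac1{\eta+it}+\frac1{\eta-it}\Bigr).
\]
Let $\chi$ be the convolution of $\one_{[-6,6]}$ with $n+1$ copies of the uniform
probability density on $[-\frac1{n+1},\frac1{n+1}]$. It is a spline of complexity
$\poly(n)$, equals $1$ on $[-5,5]$, vanishes outside $[-7,7]$, and satisfies
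$|\chi^{(j)}|\le(n+1)^j$ for $j\le n$. Put
\[
m_\eta(\lambda)=\int\chi p_\eta\cos(t\lambda)\ud t,\qquad\text{so that}\qquad
m_\eta(\nu)=-\int(\chi p_\eta)'(t)S_Y(t)\ud t .
\]
The family $m_\eta(\nu)$ is tame and has norm $2^{O(n)}$. For $|t|\ge5$ we have
$|p_\eta^{(j)}(t)|\le j!(|t|-4)^{-j-1}$. Integrating by parts $n$ times gives
\[
|e^{-\eta\lambda}-m_\eta(\lambda)|\lesssim(2n+1)^n\lambda^{-n}\le2^{-n}
\qquad\text{for }\lambda\ge\Lambda .
\]
Thus
\[
e^{-\eta\nu}=m_\eta(\nu)+\sum_{\nu_j\le\Lambda}
\bigl(e^{-\eta\nu_j}-m_\eta(\nu)\bigr)E_j+O(2^{-n}).
\]
It remains to apply Step 1 and to replace $e^{-\eta\nu_j}$ by Taylor polynomials in
$\eta$.

\underline{\em Step 3:} For the values of $w$ in question,
$2^{-n-2}\le|q|\le1-2^{-n-1}$. The upper bound follows from
$|w-\cos\arg q|\le\frac32(1-|q|)$, which holds if $|q|\ge\frac12$. With $\nu=A_Y$, the
integrand in \eqref{legendre} therefore has norm at most
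$2^n\rho^{-1/2}(1-\rho)^{-1/2}$. So we may restrict to
$2^{-4n}\le\rho\le1-2^{-4n}$, at a cost of $O(2^{-n})$. Now
$(\rho q)^\nu=e^{-\eta\nu}$ with $\eta=-\log(\rho q)$, where
$2^{-n-1}\le\re\eta\le5n+2$ and $|\im\eta|<\pi$. The range of $\rho q$ is covered by
$O(n)$ discs in which Taylor series of the logarithm converge geometrically. Hence, for
any fixed $c$, we can replace $\eta$ by a function in $\cS_{\poly(n)}$ with error
$2^{-cn}$. Since $\|\partial_\eta e^{-\eta\nu}\|\le1/\re\eta$, and since all other
factors in \eqref{legendre} are semialgebraic, Step 2 completes the proof.
\end{proof}

\begin{theorem}[Structure of the propagator]\label{propagator}
Let $M$ be a polyhedral domain in $\R^d$, $d\ge2$, or a polyhedral set in $S^d$,
$d\ge1$. Then $S_M(t)$, $|t|\le T$, is tame for every $T<\infty$.
\end{theorem}

\begin{proof}
\underline{\em Step 1: reduction to cones.} Put
\begin{equation}\label{Cdelta}
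C_\delta(t)=\frac{S_M(t)-S_M(t-\delta)}\delta=\frac1\delta\int_{t-\delta}^t\cos(t'A_M)\ud t'.
\end{equation}
The spectral theorem gives
$S_M(2t)=2\cos(tA_M)S_M(t)=2C_\delta(t)S_M(t)+O(\delta)$. Taking $\delta=2^{-n}$, we see
that tameness on $[-T,T]$ implies tameness on $[-2T,2T]$. As $S_M$ is odd, it suffices
to consider $0\le t\le t_0$ for some small $t_0>0$.

Near each point of $\overline M$, the set $M$ is congruent to a neighbourhood of the
vertex in a model. The model is a polyhedral cone $K\subset\R^d$ in the Euclidean case,
and $\Sigma K=S^d\cap(\R\times K)$ with vertex $(1,0)$ in the spherical case. Cover
$\overline M$ by finitely many such balls $B_i$, of radius at most $1$ and with models
$M_i$. Partition $M$ into semialgebraic sets $X_i$ that are relatively compact in $B_i$.
By finite propagation speed,
\[
S_M(t)=\sum_i\one_{B_i}S_{M_i}(t)\one_{X_i}\qquad\text{for }0\le t\le t_0 .
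\]
So from now on $M$ is a model, $B$ is the unit ball about its vertex, and we have to
treat $\one_BS_M(t)\one_B$ for $0\le t\le1$.

In the spherical case we replace $t$ by $2\arctan\theta(t)$, where $\theta$ is the
Taylor polynomial of $\tan(t/2)$ of degree $n$. This costs $O(2^{-n})$, because $S_M$ is
$1$-Lipschitz in $t$. Afterwards, $\cos t$ and $\sin t$ are rational functions of the
parameter.

\underline{\em Step 2: the circle.} Let $\vartheta$ be the angle measured from the
vertex. If $M=S^1$, the kernel is $\frac12\one_{|\vartheta-\vartheta'|<t}$. Otherwise,
d'Alembert's formula and one reflection give the kernel
$\frac12(\one_{|\vartheta-\vartheta'|<t}-\one_{|\vartheta+\vartheta'|<t})$ for
$\vartheta\vartheta'>0$, and $0$ for $\vartheta\vartheta'<0$. These kernels are
semialgebraic in $\cos t$ and the Cartesian coordinates. This settles $d=1$.

\underline{\em Step 3: a formula for the kernel.} Let $d\ge2$, $Y=K\cap S^{d-1}$, and
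$\nu=A_Y$. On $K$ write $x=r\omega$ and $\varrho=r$. On $\Sigma K$ write
$x=(\cos r,\omega\sin r)$ and $\varrho=\sin r$. Points have zero capacity, so
multiplication by $\varrho^{(d-1)/2}$ turns $A_M^2$ into the Friedrichs extension of
\[
-\partial_r^2+(\nu^2-\tfrac14)\varrho^{-2},
\]
acting on $L_2(Y)$-valued functions of $r$. We claim that on each eigenspace of $\nu$,
for $\re z>0$ and $|\im z|<\pi$, the operator $A_M^{-1}e^{-zA_M}$ has the kernel
$\frac1\pi Q_{\nu-\frac12}(w)$, where
\begin{equation}\label{w}
w=\frac{z^2+r^2+r'^2}{2rr'}\ \text{ for }K,\qquad
w=\frac{\cosh z-\cos r\cos r'}{\sin r\sin r'}\ \text{ for }\Sigma K .
\end{equation}
For $K$ this follows from the Hankel transform \cite{CT} and the formula
\[
\sqrt{rr'}\int_0^\infty e^{-z\lambda}J_\nu(\lambda r)J_\nu(\lambda r')\ud\lambda
=\frac1\pi Q_{\nu-\frac12}(w),
\]
see \cite[\S13.22]{Wat}. For $\Sigma K$, fix an eigenvalue $\nu$ and consider the form
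\[
\int\bigl(|\nabla v|^2+(\nu^2-\tfrac14)y^{-2}|v|^2\bigr)\ud x_0\ud y
\]
on test functions in the half-plane $y>0$. Its Green function is the kernel of
$(2A_K)^{-1}e^{-|x_0-x_0'|A_K}$. In the conformal coordinates
$(x_0,y)=e^\zeta(\cos r,\sin r)$ the form becomes
\[
\int\bigl(|\partial_\zeta v|^2+|\partial_rv|^2+(\nu^2-\tfrac14)(\sin r)^{-2}|v|^2\bigr)
\ud\zeta\ud r .
\]
Hence the same Green function is the kernel of
$(2A_{\Sigma K})^{-1}e^{-|\zeta-\zeta'|A_{\Sigma K}}$. The change of coordinates
transforms the first expression in \eqref{w} into the second. This proves the claim for
$z>0$. It extends by analytic continuation, since $w\notin(-\infty,1]$ for all $z$
under consideration.

\underline{\em Step 4: the induction.} Assume the theorem for polyhedral sets in
$S^{d-1}$, and put $\delta=2^{-n}$. The operator $S_M(t)$ maps $L_2$ into
$H^1_0\subset L_{2d/(d-1)}$. H\"older's inequality and self-adjointness give
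\[
\|\one_{r<\delta^2}S_M(t)\|=\|S_M(t)\one_{r<\delta^2}\|\lesssim\delta .
\]
Also $\|S_M(t)-e^{-\delta A_M}S_M(t)\|\le\delta$. It therefore suffices to consider the
kernel of $e^{-\delta A_M}S_M(t)$ for $\delta^2\le r,r'\le1$. By Step 3 this kernel, with
values in the operators on $L_2(Y)$, is
\[
\frac1{2\pi i}\bigl(Q_{\nu-\frac12}(w_-)-Q_{\nu-\frac12}(w_+)\bigr),
\]
where $w_\pm$ is given by \eqref{w} with $z=\delta\pm it$. Clearly
$|w_\pm|\lesssim\delta^{-4}$. For $\beta\in[-1,1]$ there is a real number $a$ such that
$2\varrho\varrho'(w_\pm-\beta)$ equals $(z+ia)(z-ia)$ in the Euclidean case, and
$4\sinh\frac{z+ia}2\sinh\frac{z-ia}2$ in the spherical case. Consequently,
$\dist(w_\pm,[-1,1])\ge\delta^2/2$.

Thus Lemma~\ref{link} applies, with $O(n)$ in place of $n$. An error that is uniform in
$(r,r')$ in the operator norm on $L_2(Y)$ produces at most the same error on
$L_2(M\cap B)$. Finally, $w_\pm$, $\omega$, $\omega'$, and the factor
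$(\varrho\varrho')^{-(d-1)/2}$ are functions of $(t,x,x')$ in $\cS_{\poly(n)}$ on the
region considered. Inserting them into the kernels provided by Lemma~\ref{link} gives
the required approximation.
\end{proof}

\subsection{Linear and nonlinear regularity results}

\begin{theorem}[Linear shift theorem]\label{linear}
Let $\Omega\subset\R^d$ be a polyhedral domain, $s\ge1$, and $0<\gamma\le1$. Suppose that
\begin{equation}\label{hyp}
u_0\in\A^s(\Omega)\cap D(A^\gamma),\qquad u_1\in\A^{s-1}(\Omega),\qquad
f\in\A^{s-1}(\Omega_T).
\end{equation}
Then the solution of \eqref{wave} with $F=0$ belongs to $\A^s(\Omega_T)$, and
$\{u(t):0\le t\le T\}$ is bounded in $\A^s(\Omega)$.
\end{theorem}

\begin{proof}
Let $n=N^\eps$, and choose approximations $v_0,v_1,g\in\cP(Nn,n)$ of $u_0,u_1,f$ as in
\eqref{approx}. Use \eqref{Cdelta} with $\delta=N^{-s/\gamma}$. Then
$\|C_\delta(t)\|\le1$ and
$\|(\cos(tA)-C_\delta(t))u_0\|_2\le2\delta^\gamma\|A^\gamma u_0\|_2$. Hence
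$u(t)=u'(t)+u''(t)+O(nN^{-s})$ in $L_2(\Omega)$, uniformly in $t$, where
\begin{align*}
u'(t)&=C_\delta(t)v_0+S(t)v_1+\int_0^tS(t-t')g(t')\ud t',\\
u''(t)&=S(t)(u_1-v_1)+\int_0^tS(t-t')(f-g)(t')\ud t' .
\end{align*}

In $u'$ we replace $S$ by the kernels from Theorem~\ref{propagator}, with accuracy
$2^{-n^2}$, and take real parts. For large $N$ the error is at most $2^{-n}$. The result
is an integral, over a fixed number of variables, of a function in $\cP(Nn^c,n^c)$. By
Proposition~\ref{normal} it lies within $2^{-n}$ of $\cP(Nn^c,n^c)$, with a larger $c$.

The remainder $u''$ gains one derivative. By the energy inequality,
\[
\|u''(t)|H^1_0(\Omega)\|+\|\partial_tu''(t)\|_2\lesssim nN^{1-s}.
\]
So its extension by zero lies in $H^1$ of a box, with the same bound. By Jackson's
theorem it is within $O(nN^{-s})$ of a polynomial of degree $N$. This polynomial is
$O(N^c)$ by Nikolskii's inequality.

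This proves $u\in\A^s(\Omega_T)$. Both arguments also apply for fixed $t$, with
constants that do not depend on $t$.
\end{proof}

\begin{theorem}[Nonlinear shift theorem]\label{nonlinear}
Let $\Omega\subset\R^d$ be a polyhedral domain, let $s\ge1$, and let \eqref{hyp} hold
for some $\gamma\in(0,1]$. Under Assumption~\ref{ass}, we have $u\in\A^s(\Omega_T)$, and
$\{u(t):0\le t\le T\}$ is bounded in $\A^s(\Omega)$.
\end{theorem}

\begin{proof}
We start from $F(\cdot,u)\in L_2(\Omega_T)=\A^0(\Omega_T)$. Suppose that
$F(\cdot,u)\in\A^k(\Omega_T)$, and put $k'=\min(k+1,s)$. Theorem~\ref{linear}, applied
to \eqref{duhamel}, gives $u\in\A^{k'}(\Omega_T)$. Proposition~\ref{composition} then
gives $F(\cdot,u)\in\A^{k'}(\Omega_T)$. After finitely many steps we reach $k'=s$, and
Theorem~\ref{linear} also yields the assertion about $u(t)$.
\end{proof}

\begin{remark}
The two parameters in Definition~\ref{defA} are essential here. Each step of the
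bootstrap raises the complexity $n$ to a power, which allows for the new fronts. The
degree $N$ is only multiplied by a power of $n$. Since $n=N^\eps$, any finite number of
steps leaves the rate unchanged.
\end{remark}

\section{Hyperbolic Besov regularity on polyhedral domains}\label{S4}

The following embedding takes the place of the embeddings of Kondratiev spaces in
\cite{Han,DS18}.

\begin{theorem}\label{embedding}
Let $X\subset\R^D$ be bounded, open and semialgebraic. Let $0<\sigma\le s<\infty$ and
$\kappa=\frac1\tau-\frac12>0$. Then
\[
\A^s(X)\cap H^\sigma(X)\subset B^\alpha_{\tau,\tau}(X)\qquad\text{if}\quad
D\kappa\le\alpha<\sigma+\kappa\Bigl(1-\frac\sigma s\Bigr),
\]
and sets that are bounded in both spaces on the left are bounded on the right. In the
adaptivity scale, where $\alpha=D\kappa$, the condition reads
$\alpha<\frac{D\sigma}{D-1+\sigma/s}$.
\end{theorem}

\begin{proof}
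The hypothesis implies $\kappa<s$. Fix a small $\eps=1/J$, $J\in\mathbb N$, and then a
large integer $r$. The exponents $c$ and $L$ below depend on neither.

\underline{\em Step 1:} For large $N$ and $n=N^\eps$, let $v_N$ be a piecewise
polynomial of type $(Nn^c,n^c)$ with $\|u-v_N\|_2\le n^cN^{-s}$. Since $u\in L_q$ for
some $q>2$, we may discard the cells whose measure is below a fixed negative power of
$N$. Then \eqref{jac} and Nikolskii's inequality give $|p_C|\le N^L$ for the remaining
polynomials $p_C=v_N\circ\phi_C$.

Substitute $\xi_i=\sin^2(2\arctan y_i)=4y_i^2(1+y_i^2)^{-2}$, $y_i\in I$. By Bernstein's
inequality for trigonometric polynomials, the derivatives of $p_C$ of order $k\le r$
with respect to $y$ are $O(N^L(Nn^c)^k)$. On each cell, the $y_i$ are functions of $x$
in $\cS_{\poly(n)}$. We apply Lemma~\ref{derivative} to these functions and to $\one_C$,
in every coordinate direction and for all orders up to $r$. With the chain rule we
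obtain a set $Z_N\supset\partial X$, of complexity at most $n^c$ and with empty
interior, such that
\begin{equation}\label{weighted}
|\partial_i^rv_N(x)|\lesssim N^L\Bigl(\frac{Nn^c}{\dist(x,Z_N)}\Bigr)^r,
\qquad i=1,\dots,D .
\end{equation}

\underline{\em Step 2:} Let $\tilde u\in H^\sigma(\R^D)$ be an extension of $u$. Only
the wavelets whose supporting cube meets $X$ matter. Fix a large level $j$, and put
$N_k=2^{k\eps j}$ for $0\le k\le J$. For $1\le k\le J$, call $\psi\in\Psi_j$
{\em $k$-regular} if its cube has distance at least $N_k2^{-j+(c+1)\eps j}$ from
$Z_{N_k}$, with $c$ as in \eqref{weighted}. Then the cube lies in $X$. By the vanishing
moments and \eqref{weighted},
\[
|\langle v_{N_k},\psi\rangle|\lesssim2^{(L-\eps r)j}\le2^{-(s+D)j}
\]
if $r$ is large enough.

Let $\Lambda_0$ be the set of wavelets that are not $1$-regular. For $1\le k<J$, let
$\Lambda_k$ consist of those that are $k$-regular but not $(k+1)$-regular, and let
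$\Lambda_J$ consist of the $J$-regular ones. These sets cover all wavelets under
consideration. By (S3), or trivially if $k=J$,
\[
\#\Lambda_k\lesssim N_k\,2^{j(D-1+c\eps)} .
\]
Bessel's inequality for $u-v_{N_k}$, together with $\tilde u\in H^\sigma$, gives
\[
\Bigl(\sum_{\psi\in\Lambda_k}|\langle\tilde u,\psi\rangle|^2\Bigr)^{1/2}
\lesssim\min\bigl(2^{c\eps j}N_k^{-s},2^{-j\sigma}\bigr)
\le2^{c\eps j}N_k^{-\kappa}\,2^{-j\sigma(1-\kappa/s)} .
\]
For $k=0$ only the second fact is needed. By H\"older's inequality, the $\ell_\tau$-norm
is at most $(\#\Lambda_k)^\kappa$ times the $\ell_2$-norm. Therefore
\[
2^{j(\alpha-D\kappa)}\Bigl(\sum_{\psi\in\Lambda_k}|\langle\tilde u,\psi\rangle|^\tau\Bigr)^{1/\tau}
\lesssim2^{j(\alpha-\sigma-\kappa(1-\sigma/s)+c\eps)} .
\]
The exponent is negative for small $\eps$. Summing over $k$ and $j$ and using
\eqref{wavelet} completes the proof.
\end{proof}

\begin{theorem}[Hyperbolic Besov regularity]\label{besov}
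Let $\Omega\subset\R^d$, $d\ge2$, be a Lipschitz polyhedral domain, and let
$\frac32\le s<\infty$. Suppose that $u_0$ is piecewise $H^s$, that $u_1$ and $f$ are
piecewise $H^{s-1}$, and that Assumption~\ref{ass} holds. Put $\sigma_*=\frac32$ if
$u_0\in H^1_0(\Omega)$, and $\sigma_*=\frac12$ otherwise. Then
\begin{align}
\sup_{0\le t\le T}\|u(t)|B^\alpha_{\tau,\tau}(\Omega)\|<\infty&\quad\text{for}\quad
\frac1\tau=\frac\alpha d+\frac12,\quad0<\alpha<\frac{d\,\sigma_*}{d-1+\sigma_*/s},
\label{space}\\
u\in B^\alpha_{\tau,\tau}(\Omega_T)&\quad\text{for}\quad
\frac1\tau=\frac\alpha{d+1}+\frac12,\quad0<\alpha<\frac{(d+1)\,\sigma_*}{d+\sigma_*/s}.
\label{spacetime}
\end{align}
For piecewise smooth data the bounds become $\frac d{d-1}\sigma_*$ and
$\frac{d+1}d\sigma_*$. These two bounds are sharp on every such domain, even for
$F=f=0$.
\end{theorem}

\begin{proof}
Let $0<\theta<\frac12$. The indicator functions of the pieces are multipliers in
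$H^\theta$. For semialgebraic sets this follows from \cite{Str}, because they meet each
line in a bounded number of intervals. For the sets $\{h>0\}$ one flattens the boundary.
Thus $u_0,u_1\in D(A^\theta)$ and $f\in L_2((0,T),D(A^\theta))$. By \eqref{duhamel}, $u$
is bounded in $D(A^\theta)$.

If $u_0\in H^1_0(\Omega)$, then $\nabla u_0$ is piecewise $H^{s-1}$, so
$u_0\in D(A^{1+\theta})$ by \eqref{JK}. In this case $u$ is bounded in $H^1_0$, and
therefore $F(\cdot,u)\in L_p((0,T),W^1_p(\Omega))$ for every $p<2$. For $p$ close to $2$
we have $W^1_p(\Omega)\subset D(A^\theta)$. Now \eqref{duhamel} shows that $u$ is
bounded in $D(A^{1+\theta})$.

In both cases $u(t)$ is bounded in $D(A^\sigma)\subset H^\sigma(\Omega)$ for all
$\sigma<\sigma_*$. The equation gives $\partial_t^2u\in L_2((0,T),D(A^{\sigma-2}))$, and
interpolation yields $u\in H^\sigma(\Omega_T)$. Lemma~\ref{data} and
Theorems~\ref{nonlinear} and~\ref{embedding} now imply \eqref{space} and
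\eqref{spacetime}.

For the sharpness, choose coordinates in which $\Omega=\{x_d>0\}$ near an interior point
of a face. Let $F=f=0$. Near this point and for small $t>0$, the data $(u_0,u_1)=(0,1)$
give $u=\min(t,x_d)$, and the data $(1,0)$ give $u=\one_{x_d>t}$. In both cases the
differences in the direction $e_d$ satisfy
\[
\|\Delta^r_hu(t)\|_\tau\gtrsim|h|^{\sigma_*+\frac1\tau-\frac12}
\]
near the front, and the same holds in space-time. This excludes
$B^\alpha_{\tau,\tau}$ for $\alpha\ge\sigma_*+\frac1\tau-\frac12$, which gives the stated
bounds.
\end{proof}

\begin{remark}
The last argument, with $\tau=2$, shows that $u(t)\notin H^{\sigma_*}(\Omega)$ in
general. The bound in \eqref{space} exceeds $\sigma_*$ as soon as $s>\sigma_*$.
Theorem~\ref{embedding} also covers approximation in the energy norm. For piecewise
smooth data with $u_0\in H^1_0(\Omega)$, it gives
$u(t)\in B^{1+\alpha}_{\tau,\tau}(\Omega)$ for $\frac1\tau=\frac\alpha d+\frac12$ and
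$0<\alpha<\frac d{2(d-1)}$.
\end{remark}

\begin{example}[Defocusing equations]\label{cubic}
Let $\Omega$ be as in Theorem~\ref{besov}, and let $F=-u^{2k+1}$, where either $d=2$ and
$k\in\mathbb N$, or $d=3$ and $k=1$. Let the data be piecewise smooth, with
$u_0\in H^1_0(\Omega)$. Then $F$ is locally Lipschitz from $H^1_0$ to $L_2$, and the
energy identity gives a unique global solution of finite energy. For
$0\le\theta<\frac12$, the fractional Leibniz rule and Sobolev's embedding show that $F$
is locally Lipschitz from $D(A^{1+\theta})$ to $D(A^\theta)$, with
\[
\|u^{2k+1}|H^\theta\|\lesssim\|u|H^1\|^{2k}\,\|u|H^{1+\theta}\| .
\]
By Gronwall's lemma, $u$ stays bounded in $H^{1+\theta}$ on $[0,T]$. Hence
$u\in L_q(\Omega_T)$ for all $q<\infty$, and Assumption~\ref{ass} holds for every $T$.
Thus $u(t)$ lies in the scale \eqref{scale} at all times, for $\alpha<3$ if $d=2$, and
for $\alpha<\frac94$ if $d=3$.
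\end{example}

\section{Hyperbolic Besov regularity on general Lipschitz domains}\label{S5}

A rough boundary scatters high frequencies in all directions. These then fill an open
set instead of a front, and the gain in Theorem~\ref{besov} can be lost entirely.

\begin{theorem}[No gain on $C^1$ domains]\label{rough}
For every $d\ge2$ there is a bounded $C^1$ domain $\Omega\subset\R^d$ with the following
property. The solution of \eqref{wave} with $F=f=u_0=0$ and $u_1=1$ is bounded in
$H^\sigma(\Omega)$ for every $\sigma<\frac32$, but
\[
u\notin L_1((0,T),B^\alpha_{\tau,\infty}(\Omega))\qquad
\text{for all }\alpha>\tfrac32,\ \tau>0,\ T>0 .
\]
\end{theorem}

\begin{proof}
The positive statement follows from \eqref{JK} on every Lipschitz domain.

\underline{\em Step 1: a grating.} Fix $k\ge2$. Let $U(t,\xi,y)$ solve the Dirichlet
problem for the wave equation in $G=\{y>k^{-1}\cos\xi\}\subset\R^2$, with data $(0,1)$.
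It is $2\pi$-periodic in $\xi$ and equals $t$ for $y>t+1$. Its energy in one period of
$G\cap\{y<t+1\}$ is $O(1+t)$. For $m\ne0$ and $y\ge1$, the $m$-th Fourier coefficient
$U_m(t,y)$ solves $(\partial_t^2-\partial_y^2+m^2)U_m=0$ with zero initial data, and
$|U_m|\lesssim(1+t)^{1/2}$. Its Laplace transform in $t$ therefore satisfies
\begin{equation}\label{laplace}
\mathcal LU_m(z,y)=\mathcal LU_m(z,1)\,e^{-(y-1)\sqrt{z^2+m^2}},\qquad\re z>0 .
\end{equation}

There is an $m\ne0$ with $U_m(\cdot,1)\not\equiv0$. Otherwise, $W=\mathcal LU(1,\cdot)$
would be independent of $\xi$ for $y>1$. It solves $W-\Delta W=1$, so it is analytic, and
it would be independent of $\xi$ in all of $G$. The boundary condition would then force
$W=0$ for $|y|<1/k$, which contradicts the equation.

Fix such an $m$, and extend $U_m$ by zero to $t<0$. The Fourier transform of
$U_m(\cdot,1)$ is the boundary value of a holomorphic function, so it vanishes on no
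interval. Choose $\beta\in C_c^\infty((|m|,\infty))$ on which it takes a value $b\ne0$,
and put
\[
V(t,y)=\int\beta(\omega)\,e^{i(y-1)\sqrt{\omega^2-m^2}-it\omega}\ud\omega .
\]
Letting $z\to i\omega$ in \eqref{laplace} shows that $\int U_m(t,y)V(t,y)\ud t=b$ for
all $y\ge1$. Van der Corput's lemma gives $|V|\lesssim y^{-1/2}$. Integration by parts
gives $|V|\lesssim t^{-3}$ for $t\ge c_1y$, with some $c_1\geq1$. Hence, with constants
that depend on $k$,
\begin{equation}\label{lower}
\int_0^{c_1y}|U_m(t,y)|\ud t\gtrsim y^{1/2}\qquad\text{for all large }y .
\end{equation}

\underline{\em Step 2: the domain.} Choose functions
$\chi_k\in C_c^\infty(\R^{d-1})$ with $0\le\chi_k\le1$ and disjoint supports that shrink
to $0$. Let $\chi_k=1$ on a ball with centre $z_k$ and radius $4r_k$. In a large
neighbourhood of the origin we let $\Omega$ be given by
\[
x_d>\sum_{k\ge2}\chi_k(x')\,\frac{\cos(\lambda_kx_1)}{k\lambda_k},
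\]
and we close it up smoothly. If $\lambda_k\ge1+\|\nabla\chi_k\|_\infty$, then the $k$-th
term has $C^1$-norm $O(1/k)$, so $\Omega$ is a $C^1$ domain. By finite propagation speed,
\[
u(t,x)=\lambda_k^{-1}U(\lambda_kt,\lambda_kx_1,\lambda_kx_d)
\qquad\text{for }t\le r_k,\ |x'-z_k|\le2r_k,\ x_d\le r_k .
\]
Let $X_k=\{|x'-z_k|<r_k,\ \lambda_k^{-1}<x_d<r_k\}$ and $h_k=\pi e_1/(|m|\lambda_k)$.
The difference $\Delta^r_{h_k}$ multiplies the $m$-th Fourier coefficient by $(-2)^r$.
So for large $\lambda_k$ and $1\le r\le k$, \eqref{lower} gives
\[
\int_0^{r_k}\|\Delta^r_{h_k}u(t)|L_1(X_k)\|\ud t
\ge c_k\lambda_k^{-3}\lambda_k^{3/2},
\]
where $c_k>0$ does not depend on $\lambda_k$. We choose $\lambda_k$ so large that the
right-hand side is at least $\lambda_k^{-3/2-1/k}$.

Suppose now that $u\in L_1((0,T),B^\alpha_{\tau,\infty}(\Omega))$ with $\alpha>\frac32$,
and fix $r>\alpha$. We may assume $\tau<1$. Estimate the $L_1$-norm by the
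$L_\tau$-norm and the $L_2$-norm, and use the bound in $H^\sigma$ with $\sigma$ close to
$\frac32$. This bounds the left-hand side by $c\lambda_k^{-\alpha'}$ for some
$\alpha'>\frac32$ and all large $k$, which is a contradiction.
\end{proof}

\section{Relations to Adaptive Algorithms}\label{S6}

Consider Theorem~\ref{besov} for piecewise smooth data with $u_0\in H^1_0(\Omega)$. We
approximate $u(t)$ in $L_2(\Omega)$ with $\mathcal N$ parameters. Up to an arbitrarily
small loss in the exponent, the errors are as follows.
\begin{center}
\begin{tabular}{ll}
uniform refinement&$\mathcal N^{-3/(2d)}$\\
best $\mathcal N$-term wavelet approximation&$\mathcal N^{-3/(2(d-1))}$\\
piecewise polynomials on semialgebraic cells&$\mathcal N^{-k}$ for every $k$
\end{tabular}
\end{center}
The first two lines follow from Theorem~\ref{besov} and \cite{DeV}, and neither exponent
can be improved in general. The last line follows from Theorem~\ref{nonlinear} and
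Proposition~\ref{normal}. Indeed, a piecewise polynomial of type $(Nn^c,n^c)$ is
described, together with its mesh, by $O(N^{d+c\eps})$ real numbers. For data as in
\eqref{hyp} this gives the error $\mathcal N^{-s/d+\eps}$, which is the rate for
functions in $H^s$. In the space-time cylinder the same statements hold with $d+1$ in
place of $d$.

So for waves on polyhedra, the limitation in the second line comes from the isotropy of
the refinement. Curved anisotropic cells remove it, in spite of the corners and the
nonlinear interactions. We stress that these are results on best approximation. We have
not constructed an algorithm that finds the cells, and we have not tracked the
dependence of the constants on $T$.

\appendix
\section{Supplementary results}\label{App}

\subsection{Derivatives of semialgebraic functions}

We call a line vertical if it is parallel to the $x_D$-axis.

\begin{lemma}\label{derivative}
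Let $g\in\cS_n$ be a real function on $I^D$, and let $1\le r\le n$. There is a set
$Z\subset[0,1]^D$ of complexity $\poly(n)$ that contains the faces $x_D=0$ and $x_D=1$
and meets each vertical line in finitely many points, with the following property. If
the open vertical segment with centre $x\in I^D$ and radius $\rho$ misses $Z$, then $g$
is smooth along it, and
\[
|\partial_D^rg(x)|\le(2r/\rho)^r\sup|g| .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q$ consist of the polynomials $P(x,w)$ that describe the graph of $g$,
together with all their derivatives in $w$. For each $x$, the number $g(x)$ is a root of
some describing polynomial with $P(x,\cdot)\not\equiv0$. Otherwise the graph would
contain an interval above $x$. Hence $g(x)$ is a simple root of $P(x,\cdot)$ for some
$P\in\mathcal Q$. Let $X_P$ be the set of these $x$. Along an open vertical segment in
$X_P$ on which $g$ is continuous, the implicit function theorem shows that $g$ is smooth,
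with
\[
\partial_D^{r+1}g=\frac{R_P(x,g)}{\partial_wP(x,g)^{2r+1}} .
\]
Here $R_P$ is a polynomial of degree at most $(2r+1)n$.

On each vertical line, let $Z$ consist of the two end points, the discontinuities of
$g$, and the boundary points within that line of the sets $X_P$ and
$\{R_P(x,g(x))=0\}$. This is a finite set, and $Z$ has complexity $\poly(n)$. Between
consecutive points of $Z$, the derivative $\partial_D^{r+1}g$ vanishes identically or
nowhere. So $\partial_D^rg$ is monotone there. On one of the two halves of the segment,
it therefore has constant sign and modulus at least $|\partial_D^rg(x)|$. An $r$-th
difference over this half gives $(\rho/r)^r|\partial_D^rg(x)|\le2^r\sup|g|$.
\end{proof}

\subsection{Cell decomposition}

\begin{lemma}\label{cells}
Let $g_1,\dots,g_n\in\cS_n$ be real functions on $I^D$. There is a mesh of complexity
$\poly(n)$ that covers $I^D$ up to measure $2^{-n}$ and has the following property. On
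each cell $C$, the functions $g_j$ and the $D$ lengths of $C$, expressed in the
coordinates $\xi\in I^D$, are uniformly within $2^{-n}$ of polynomials of degree
$\poly(n)$.
\end{lemma}

\begin{proof}
We use induction on $D$, the case $D=0$ being trivial. Apply Lemma~\ref{derivative} to
all $g_j$, with $r=2n+2$ and with $r$ in place of $n$. Let $Z$ be the union of the
resulting sets. By (S2), its points above $x'\in I^{D-1}$ are
$0=b_0(x')\le\dots\le b_J(x')=1$, where $J$ and the complexity of the $b_i$ are at most
$\poly(n)$. We repeat the end point if necessary.

Divide $(2^{-n-3},1-2^{-n-3})$ into $O(n)$ intervals, each of whose distance from
$\{0,1\}$ is at least $20$ times its length. Transfer them affinely to every
$(b_i,b_{i+1})$. This yields $\poly(n)$ intervals $(a(x'),a(x')+\ell(x'))$ that cover
each vertical line up to length $2^{-n-2}$. On each nonempty one, interpolate $g_j$ at
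the $r$ nodes $a+\ell i/(r+1)$, $1\le i\le r$. By Lemma~\ref{derivative} the error is at
most
\[
2^n\,\frac{(2r/20)^r}{r!}\le2^{n-r}=2^{-n-2}.
\]

Choose $k_0\le\poly(n)$ such that the intervals with $\ell\le2^{-k_0}$ have total length
at most $2^{-n-2}$. Now apply the induction hypothesis, with a sufficiently large
$m=\poly(n)$ in place of $n$, to the following functions of $x'$: the nodal values of
the $g_j$ (set to zero where $\ell=0$), the lengths $\ell$, and the indicator functions
of the sets $\{2^{-k-1}<\ell\le2^{-k}\}$, $0\le k<k_0$. An indicator function that is
within $2^{-m}$ of a polynomial on $I^{D-1}$ is constant. Above each base cell we keep
the intervals for which one of these indicator functions equals $1$. They form the
required cells. Finally, we replace the nodal values in the interpolation formula by
their polynomial approximations. The Lagrange basis polynomials are bounded by
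$(r+1)^r$, so the additional error is at most $r(r+1)^r2^{-m}\le2^{-n-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{normal}]
Let $v=p(g_1,\dots,g_k)$. Apply Lemma~\ref{cells} on $I^{D+D'}$, with a large
$m=\poly(n)$ in place of $n$. On each cell $C$ we obtain polynomials $\tilde g_i$ of
degree $\poly(n)$ that are within $O(2^{-m})$ of $g_i\circ\phi_C$. After a small affine
correction they take values in $[0,1]$. By Markov's inequality,
$|\partial_ip|\le2N^22^n\le2^{3n+1}$ on $[0,1]^k$. Hence $v\circ\phi_C$ is within
$O(n2^{3n-m})$ of the polynomial $p(\tilde g_1,\dots,\tilde g_k)$, which has degree at
most $N\poly(n)$.

The projections of the cells to $I^D$ form a mesh. Let $B$ be one of its cells. At
$x=\phi_B(\xi)$, the covered part of $\int v(x,y)\ud y$ equals
\[
\sum_{C\text{ above }B}\ \int_{I^{D'}}(v\circ\phi_C)(\xi,\xi')\,J_C'(\xi,\xi')\ud\xi',
\]
where $J_C'$ is the product of the last $D'$ lengths of $C$. Replace $v\circ\phi_C$ and
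these lengths by their polynomial approximations. The result is a polynomial in $\xi$ of
degree at most $N\poly(n)$, bounded by $2^{\poly(n)}$. The error is at most
$\poly(n)2^{3n-m}$, with a bound $\poly(n)$ that is polynomial in $m$ as well. The
uncovered part contributes at most $2^{n-m/2}$ in $L_2(I^D)$. For $m$ a sufficiently
large power of $n$, the total error is at most $2^{-n}$.
\end{proof}

\end{document}
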